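\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\ee{\mathbf e}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\dist{\operatorname{dist}}
\def\prf{\noindent{\bf Proof. }}
\def\qed{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Cooperative Stochastic Approximation: Exact Step Size Conditions and Supermodular Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

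\begin{abstract}
We study Robbins--Monro algorithms whose mean field is cooperative and irreducible. For the step size $1/n$, Bena\"im and Faure proved that the limit set is an ordered arc of equilibria that are not linearly unstable, and a single point if the field is analytic. We extend the first conclusion to every step size for which the ODE method applies. We then determine exactly which step sizes give the second conclusion for all fields of class $C^{1,\alpha}$, $0\le\alpha\le1$. For nonincreasing steps the condition is $\sum\gamma_n^{(3+\alpha)/2}<\infty$. When $\sum\gamma_n^2=\infty$ and the field is analytic, the limit is asymptotically stable. As an application, stochastic fictitious play converges in a supermodular game if the game is strictly supermodular or the choice functions are analytic. If neither holds, it may fail to approach the set of equilibria.
\end{abstract}

\noindent{\bf MSC Subject classification:} 62L20, 37C65, 37C50, 91A26.

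\section{Introduction}

Let $F$ be a $C^1$ vector field on an open set $D\subset\R^d$. We consider a $D$-valued process $(x_n)$, adapted to a filtration $(\cF_n)$, such that
\begin{equation}\label{SA}
x_{n+1}-x_n=\gamma_{n+1}\big(F(x_n)+U_{n+1}\big).
\end{equation}
The following is assumed everywhere.

\begin{hypothesis}\label{H}
\begin{itemize}
\item[(i)] The steps $\gamma_n>0$ are deterministic, $\gamma_n\to0$ and $\sum\gamma_n=\infty$.
\item[(ii)] $\E(U_{n+1}\mid\cF_n)=0$ and $\E(\|U_{n+1}\|^2\mid\cF_n)\le\Lambda^2$ for a constant $\Lambda$.
\end{itemize}
\end{hypothesis}

The ODE method shows that the limit set of $(x_n)$ is internally chain transitive for $\dot x=F(x)$ \cite{B96,B99}. A nondegenerate noise excludes some of these sets, such as linearly unstable equilibria \cite{Pem,BD} and sufficiently smooth normally hyperbolic sets \cite{B99}. The general results of Raimond and Tarr\`es \cite{RT} on this question require square summable steps and, for saddles, H\"older continuous derivatives.

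For cooperative irreducible fields, Bena\"im \cite{B00} obtained convergence to the set of equilibria under conditions on the steps and the noise. The closest result to ours is due to Bena\"im and Faure \cite{BF}. They take $\gamma_n=1/n$ and a noise with bounded conditional moments of order larger than two, whose conditional covariance is a continuous, uniformly elliptic function of $x_n$. They prove that the limit set is almost surely an ordered arc of equilibria that are not linearly unstable, and that $(x_n)$ converges if $F$ is analytic. This leaves open other step sizes, convergence without analyticity, stability of the limit, and reducible fields.

We proceed in three stages. Section \ref{s3} proves non convergence toward two classes of repulsive sets, for all step sizes and with second moments only.

Section \ref{s4} contains the main results. The limit set is an ordered arc as above whenever the ODE method applies. Set
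\[
\tau_n=\sum_{i\le n}\gamma_i,\qquad v_k=\sum_{n:\ k<\tau_n\le k+1}\gamma_n^2 .
\]
We show that the arc is a single point for all fields of class $C^{1,\alpha}$ \emph{if and only if}
\begin{equation}\label{S}
\sum_k v_k^{(1+\alpha)/2}<\infty .
\end{equation}
For $\gamma_n=n^{-a}$ this means $a>2/(3+\alpha)$. Thus the classical condition $\sum\gamma_n^2<\infty$ is exactly right for $C^{1,1}$ fields, whereas the threshold for $C^1$ fields is $a>2/3$. When $\sum\gamma_n^2=\infty$ we prove that the limit is stable, apart from one degenerate alternative. This is a pathwise counterpart of a theorem of Jiang, Sheng and Wang \cite{JSW} on zero-noise limits of stationary measures. For analytic fields we also relax irreducibility.

Section \ref{s5} treats stochastic fictitious play. The results of \cite{HS,BF} need strict supermodularity, and \cite{BF} needs analytic choice functions as well to get a single limit. We prove that either assumption alone gives convergence, and that one cannot drop both.

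We only deal with the recursion \eqref{SA}, and not with the diffusions also considered in \cite{BF}.

\section{Background, Notation and Hypotheses}

The flow of $F$ is denoted by $\Phi$. For $0<\alpha\le1$, $C^{1,\alpha}$ means that the derivative is locally $\alpha$-H\"older, and $C^{1,0}$ means $C^1$. The positive constants $c,C$ may change from line to line. Our nondegeneracy condition is of the type used in \cite{BD}.

\begin{definition}
{\rm A vector $\ell$ is \emph{excited} if there is $c>0$ such that $\E(|\la\ell,U_{n+1}\ra|\mid\cF_n)\ge c$ almost surely for all $n$.}
\end{definition}

The left side is $\Lambda$-Lipschitz in $\ell$. Hence $c$ can be chosen uniformly on a compact set of excited vectors, and the bound then holds for every $\cF_n$-measurable $\ell$ in that set. By H\"older's inequality, the noise of \cite{BF} excites every $\ell\ne0$.

\subsection{The limit set theorem}

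Let $\cL$ be the set of limit points of $(x_n)$. Let $\cA$ be the event that $(x_n)$ stays in a compact subset of $D$ and that, for every $T>0$,
\begin{equation}\label{KC}
\lim_{n\to\infty}\ \max\Big\{\Big\|\sum_{n<i\le m}\gamma_iU_i\Big\|:\ 0\le\tau_m-\tau_n\le T\Big\}=0 .
\end{equation}
Condition \eqref{KC} holds almost surely if $\sup_n\E\|U_n\|^q<\infty$ and $\sum\gamma_n^{1+q/2}<\infty$ for some $q\ge2$. It also does if the noise is bounded and $\sum e^{-c/\gamma_n}<\infty$ for all $c>0$ \cite[Propositions 4.2 and 4.4]{B99}.

\begin{theorem}[{\cite[Proposition 4.1, Lemma 5.2, Theorem 5.7]{B99}}]\label{limit}
On $\cA$, the set $\cL$ is internally chain transitive. In particular it is compact, connected and invariant, and every nonempty relatively open $O\subset\cL$ with $\Phi_T(\overline O)\subset O$ for some $T>0$ equals $\cL$.
\end{theorem}

\subsection{Two estimates}

It suffices to prove our almost sure statements on each event $\{x_n\in K\ \forall n\ge n_0\}$, with $K\subset D$ compact. On such an event $(x_n)_{n\ge n_0}$ coincides with the algorithm started at $x_{n_0}$ and driven by the same noise and by a compactly supported field, which agrees with $F$ near $K$ and has the same regularity. In probabilistic estimates we may therefore assume that $F$ is compactly supported on $\R^d$. Let $\omega(r)\ge r$ be a concave modulus of continuity of $DF$.

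For $\tau_n\le t<\tau_{n+1}$ put $X(t)=\Phi_{t-\tau_n}(x_n)$ and $\cG_t=\cF_n$. Given integers $k$ and $T\ge1$, let
\[
\Delta_k=X(k+T)-\Phi_T(X(k)),\qquad
M_k(p)=\sum_{k<\tau_i\le k+T}\gamma_iB_i(p)U_i,
\]
where $B_i(p)=D\Phi_{k+T-\tau_i}(\Phi_{\tau_i-k}(p))$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lin}
Let $\bar\sigma^2=v_k+\dots+v_{k+T-1}$. For $\cG_k$-measurable $p$,
\begin{align*}
\E(\|\Delta_k\|^2\mid\cG_k)&\le C_T\,\bar\sigma^2,\\
\E(\|\Delta_k-M_k(p)\|\mid\cG_k)&\le C_T\,\bar\sigma\,\omega(\bar\sigma+\|X(k)-p\|).
\end{align*}
On $\cA$, moreover, $\sup_{0\le s\le T}\|X(k+s)-\Phi_s(X(k))\|\to0$.
\end{lemma}

\begin{lemma}\label{anti}
Let $\cN$ be a compact set of excited unit vectors. There is $\kappa>0$ with the following property. For $n<i\le m$, let $\ell_i\in\R_+\cN$ be $\cF_{i-1}$-measurable with $a_i\le\|\ell_i\|\le2a_i$, where $a_i$ is $\cF_n$-measurable. Then, for either sign,
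\[
\P\Big(\pm\sum_{n<i\le m}\gamma_i\la\ell_i,U_i\ra\ge\kappa\Big(\sum_{n<i\le m}\gamma_i^2a_i^2\Big)^{1/2}\ \Big|\ \cF_n\Big)\ge\kappa .
\]
\end{lemma}

\section{Non convergence toward repulsive sets}\label{s3}

Let $\Gamma\subset D$ be compact and invariant. We call it \emph{repulsive} if it satisfies one of the next two definitions. The first is that of \cite{BF}.

\begin{definition}
{\rm $\Gamma$ is \emph{normally hyperbolic repulsive} if it lies in a locally invariant embedded $C^1$ submanifold $S$ of positive codimension, and there are $\lambda>0$ and a continuous $D\Phi$-invariant family of subspaces $E^u_p$, $p\in\Gamma$, such that
\[
\R^d=T_pS\oplus E^u_p,\qquad \|D\Phi_t(p)w\|\ge ce^{\lambda t}\|w\|\quad(w\in E^u_p,\ t\ge0).
\]
We let $\cN(\Gamma)$ be the set of unit vectors orthogonal to some $T_pS$, $p\in\Gamma$.}
\end{definition}

The second involves no manifold. Let $\cC$ be a closed convex cone with $\cC\cap-\cC=\{0\}$ and an interior point $\ee$. Write $x\le y$ if $y-x\in\cC$, and $x\ll y$ if $y-x\in\operatorname{int}\cC$. A set is \emph{unordered} if no two distinct points of it are comparable.

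\begin{definition}
{\rm $\Gamma$ is \emph{order repulsive} if, for some such $\cC$ and $\ee$, it is unordered and there is an integer $T_0\ge1$ such that
\[
D\Phi_{T_0}(p)(\cC\setminus\{0\})\subset\operatorname{int}\cC,\qquad D\Phi_{T_0}(p)\ee\gg2\ee\qquad(p\in\Gamma).
\]
We fix $\nu\ne0$ with $\la\nu,\cdot\ra\ge0$ on $\cC$. We let $\cN(\Gamma)$ be the closure of the set of unit vectors $D\Phi_t(p)^*\nu/\|D\Phi_t(p)^*\nu\|$, $p\in\Gamma$, $t\ge0$.}
\end{definition}

We begin with the classical Birkhoff--Hopf contraction.

\begin{lemma}\label{hopf}
Let $A$ range over a compact set of matrices mapping $\cC\setminus\{0\}$ into $\operatorname{int}\cC$. There are $c>0$ and $\theta\in[1/2,1)$ such that:
\begin{itemize}
\item[(i)] $Aw\ge c\|w\|\ee$ for $w\in\cC$;
\item[(ii)] if $w\in\cC$, $a\le b$ and $aw\le u\le bw$, then $a'Aw\le Au\le b'Aw$ for some $a'\le b'$ with $b'-a'\le\theta(b-a)$.
\end{itemize}
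\end{lemma}
\prf Assertion (i) follows from compactness. One of $u-aw$ and $bw-u$ has norm at least $(b-a)\|w\|/2$. By (i) and the bound $Aw\le C\|w\|\ee$, its image dominates $c(b-a)Aw$. This gives (ii). \qed

The zero set of the next function is a local version of the invariant hypersurfaces of Hirsch \cite{H88}. We shall not need it to be differentiable.

\begin{lemma}\label{sep}
If $\Gamma$ is order repulsive, there is a nondecreasing Lipschitz function $h:\R^d\to\R$, vanishing on $\Gamma$, such that $h(x+t\ee)=h(x)+t$ for all $x,t$, and $|h(\Phi_{T_0}x)|\ge2|h(x)|$ near $\Gamma$.
\end{lemma}
\prf Put $\Psi=\Phi_{T_0}$. As $\Gamma$ is compact and unordered, two comparable points of a small compact neighborhood $N_1$ of $\Gamma$ are close to each other. The conditions on $D\Psi$ are open. Integrating along segments, we see that $\Psi$ preserves $\le$ and $\ll$ on $N_1$, and that
\[
\Psi(x+t\ee)\ge\Psi(x)+2t\ee\qquad(t\ge0;\ x,\,x+t\ee\in N_1).
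\]
Let $A\subset N_1$ be the smallest set that contains $\Gamma$ and contains every $a\in N_1$ such that $\Psi(a)\ge a'$ for some $a'\in A$. Each $a\in A$ has such an $a'$; for $a\in\Gamma$ take $a'=\Psi(a)$. No $a\in A$ satisfies $a\ll p$ with $p\in\Gamma$. This is true for $a\in\Gamma$, and it follows by induction for the other points, since $a\ll p$ gives $a'\ll\Psi(p)$. Define
\[
h(x)=\sup\{t:\ x-t\ee\ge a\text{ for some }a\in A\}.
\]
This function is finite, nondecreasing, zero on $\Gamma$, and satisfies $h(x+t\ee)=h(x)+t$. It is therefore Lipschitz.

Let $x$ be so close to $\Gamma$ that $x+t\ee\in N_1$ for $|t|\le|h(x)|$. If $0<t<h(x)$, then $x-t\ee\ge a$ for some $a\in A$. Hence $\Psi(x)\ge a'+2t\ee$ and $h(\Psi x)\ge2t$.

If $0<t<-h(x)$, then $h(\Psi x)\le-2t$. Otherwise $\Psi(x+t\ee)\ge\Psi(x)+2t\ee\ge a'$ for some $a'\in A$. Then $x+t\ee\in A$, which gives $h(x)\ge-t$. \qed

\begin{theorem}\label{trap}
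Let $\Gamma$ be repulsive, with every vector of $\cN(\Gamma)$ excited. Then $\Gamma$ has a neighborhood $N$ such that $\P(x_n\in N\text{ for all large }n)=0$.
\end{theorem}

As in \cite{BF}, the noise first pushes the process away and the flow then amplifies the displacement. We work at times when the noise is larger than at all later times, and we let the flow act for a long time in the first stage. This removes the need for a central limit theorem.

\medskip
\prf \emph{Step 1.} There are a Lipschitz function $V\ge0$, an integer $T_0$ and a compact neighborhood $N_0$ of $\Gamma$ such that
\begin{equation}\label{V}
V(\Phi_{T_0}x)\ge2V(x)\qquad(x\in N_0).
\end{equation}
In the order repulsive case take $V=|h|$.

In the normally hyperbolic case take $V=\dist(\cdot,S)$. For $p\in\Gamma$, the map induced by $D\Phi_t(p)$ from $\R^d/T_pS$ to $\R^d/T_{\Phi_tp}S$ multiplies norms by at least $ce^{\lambda t}$. If $y\in S$ is nearest to $x$, then $x-y\perp T_yS$, $\Phi_{T_0}y\in S$, and
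\[
\Phi_{T_0}x-\Phi_{T_0}y=D\Phi_{T_0}(y)(x-y)+o(V(x)).
\]
Since $S$ is $C^1$, \eqref{V} holds for large $T_0$ and small $N_0$. By duality, $D\Phi_t(p)^*$ maps unit normals at $\Phi_tp$ to normals at $p$ of length at least $ce^{\lambda t}$.

Call $k$ a \emph{record} if $v_k\ge v_j$ for all $j\ge k$. There are infinitely many records, because $v_k\to0$. Below, $k$ is a record and $\sigma=\sqrt{v_k}>0$.

\medskip
\emph{Step 2.} There is $K>0$ such that, for integers $k'\ge k$ and on $\{V(X(k'))\ge K\sigma\}$, the process $X$ is outside $N_0$ at some time $t\ge k'$ with $\cG_{k'}$-conditional probability at least $1/2$.

Indeed, put $V_j=V(X(k'+jT_0))$. While $X$ stays in $N_0$ we have $V_{j+1}\ge2V_j-\eta_j$, where $\eta_j=C\|\Delta_{k'+jT_0}\|$ and $\Delta$ is taken with $T=T_0$. By Lemma \ref{lin},
\[
\P\big(\eta_j>\tfrac12(\tfrac32)^jK\sigma\text{ for some }j\ge0\mid\cG_{k'}\big)\le CK^{-2}\le\tfrac12
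\]
for large $K$. Outside this event, $V_j\ge(3/2)^jK\sigma$ until the exit. As $V$ is bounded on $N_0$, the exit occurs.

\medskip
\emph{Step 3.} There are an integer $T$ and $\delta,\kappa'>0$ such that, for large records $k$,
\begin{equation}\label{kick}
\P\big(V(X(k+T))\ge K\sigma\mid\cG_k\big)\ge\kappa'
\end{equation}
on $\{\dist(X(k),\Gamma)\le\delta,\ V(X(k))<K\sigma\}$.

Let $p\in\Gamma$ be nearest to $X(k)$, and put $y=\Phi_T(X(k))$ and $M=M_k(p)$. For fixed $T$, write $o(\sigma)$ for a term whose ratio to $\sigma$ tends to zero in conditional probability, uniformly, as $k\to\infty$ and $\delta\to0$. By Lemma \ref{lin}, $X(k+T)=y+M+o(\sigma)$.

Consider the normally hyperbolic case. Let $y'\in S$ be nearest to $y$. Local invariance gives $\|y-y'\|\le C_TK\sigma$. Let $\nu$ be a unit normal to $S$ at $\Phi_Tp$. As $S$ is $C^1$,
\[
V(X(k+T))\ge|\la\nu,y-y'\ra+\la\nu,M\ra|-o(\sigma).
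\]
The vectors $B_i(p)^*\nu$ belong to $\R_+\cN(\Gamma)$, and have length at least $ce^{\lambda T}$ when $\tau_i\le k+1$. For large $T$, Lemma \ref{anti} shows that each of the events $\pm\la\nu,M\ra\ge2K\sigma$ has conditional probability at least $\kappa$. Choosing the sign of $\la\nu,y-y'\ra$ proves \eqref{kick}.

Consider the order repulsive case. Take $T=mT_0$ and put
\[
A_j=D\Phi_{T_0}(\Phi_{(j-1)T_0}p),\qquad w_j=A_j\cdots A_1\ee\ge2^j\ee,\qquad w=w_m .
\]
In this paragraph $c$ and $C$ do not depend on $m$. Each $B_i(p)$ has the form $A_m\cdots A_{j+1}B'$ with $j\le m$ and $\|B'\|\le C$. If $\|u\|\le1$, then $B'u$ lies between $-C2^{-j}w_j$ and $C2^{-j}w_j$. By Lemma \ref{hopf}, $aw\le B_i(p)u\le bw$ with $b-a\le C\theta^m$. The number $\la\nu,B_i(p)u\ra/\la\nu,w\ra$ also lies in $[a,b]$. Consequently
\[
M=\frac{\la\nu,M\ra}{\la\nu,w\ra}\,w+R,\qquad \E(\|R\|^2\mid\cG_k)\le Cm\theta^{2m}\|w\|^2\sigma^2 .
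\]
For $\tau_i\le k+1$ we have
\[
\la\nu,w\ra=\la B_i(p)^*\nu,D\Phi_{\tau_i-k}(p)\ee\ra\le C\|B_i(p)^*\nu\|.
\]
By Lemma \ref{anti}, each event $\pm\la\nu,M\ra\ge c\sigma\la\nu,w\ra$ has conditional probability at least $\kappa$. Moreover $w\ge c\|w\|\ee$ and $\|w\|\ge c2^m$. For large $m$, Chebyshev's inequality for $R$ now shows that each event $\pm M\ge2K\sigma\ee$ has conditional probability at least $\kappa/2$. With the sign of $h(y)$, this event gives $|h(y+M)|\ge2K\sigma$, and \eqref{kick} follows.

\medskip
\emph{Step 4.} Let $N'\subset N_0$ be a closed neighborhood of $\Gamma$ within distance $\delta$ of it, and let $W=\{X(t)\in N'\ \forall t\ge k_0\}$. Steps 2 and 3 give $\P(W\mid\cG_k)\le1-\kappa'/2$ for all large records $k$. By L\'evy's zero--one law, $\P(W)=0$. Since $\gamma_n\to0$, any neighborhood $N$ with closure in $\operatorname{int}N'$ has the required property. \qed

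\begin{corollary}\label{alltraps}
Almost surely on $\cA$, $\cL$ is not a repulsive set $\Gamma$ for which all vectors of $\cN(\Gamma)$ are excited.
\end{corollary}
\prf Each neighborhood $N$ can be shrunk to a finite union of open balls with rational centers and radii. There are countably many such unions. \qed

\section{Application to cooperative dynamics}\label{s4}

From now on $D$ is convex and $F$ is \emph{cooperative}: the off-diagonal entries of $DF$ are nonnegative. We also assume that $F$ is \emph{dissipative}: $D$ is positively invariant, and some compact subset of $D$ attracts every orbit. The order is that of $\R^d_+$, and $\ee=(1,\dots,1)$.

Let $\cE$ be the compact set of equilibria. For $p\in\cE$, let $\mathsf s(p)$ be the largest real part of an eigenvalue of $DF(p)$. Put $\cE^-=\{\mathsf s\le0\}$ and $\cE^0=\{\mathsf s=0\}$.

Until Section \ref{s43}, every matrix $DF(x)$ is irreducible. Then $D\Phi_t(x)\gg0$ for $t>0$, and $x\le y$, $x\ne y$ imply $\Phi_tx\ll\Phi_ty$ \cite{H85}. By the Perron--Frobenius theorem, $\mathsf s(p)$ is a simple eigenvalue with left and right eigenvectors $\gg0$, and the other eigenvalues have smaller real parts.

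\subsection{Chain transitive sets}

The two results of this subsection are essentially due to Hirsch \cite{H99}, Bena\"im \cite{B00} and, for analytic fields, Jiang \cite{J}. We prove them in the form we need.

\begin{lemma}\label{curve}
Let $p\in\cE^0$. Near $p$, the set $\{x:F(x)\in\R\ee\}$ is a curve $\varphi(s)$, as regular as $F$, with
\[
\varphi(0)=p,\qquad\varphi'\gg0,\qquad F(\varphi(s))=f(s)\ee,\qquad f(0)=f'(0)=0 .
\]
The component $J$ of $p$ in $\cE$ lies in $\cE^0$, and is a point or a compact $C^1$ arc with tangent $\gg0$. If $F$ is analytic, then $p$ is isolated in $\cE$.
\end{lemma}
\prf The range of $DF(p)$ is a hyperplane not containing $\ee$. The implicit function theorem gives $\varphi$, tangent at $p$ to the kernel of $DF(p)$.

If $f$ vanishes on an interval, then $DF(\varphi)\varphi'=0$ there, so the corresponding points lie in $\cE^0$. If $f$ has nonzero values arbitrarily close to $0$ on one side, the zeros on that side belong to other components. Hence $J\cap\cE^0$ is open and closed in $J$, and $J$ is locally an interval of such a curve. This proves the second assertion.

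An analytic $f$ cannot vanish identically on just one side of an endpoint. So in the analytic case $J=\{p\}$, and $0$ is an isolated zero of $f$. \qed

\begin{proposition}\label{ict}
An internally chain transitive set $L$ is of one of two types.
\begin{itemize}
\item[(i)] $L$ is an ordered arc in $\cE^-$, possibly reduced to a point.
\item[(ii)] $L$ is unordered, and $D\Phi_k(x)\ee\ge ce^{\lambda k}\ee$ for some $\lambda>0$, all $x\in L$ and all integers $k\ge0$.
\end{itemize}
\end{proposition}
\prf \emph{Suppose that $L$ contains a point $p\in\cE^-$.} If $\mathsf s(p)<0$, then $p$ is a sink and $L=\{p\}$. Otherwise let $J$ be the component of $p$, with endpoints $p^-\le p^+$. Prolong it slightly, by Lemma \ref{curve}, into an arc $\hat J$.

There are points $q\in\hat J$ above $p^+$, arbitrarily close to it, with $F(q)\gg0$ or $F(q)\ll0$. In the first case $O=\{x\in L:x\gg q\}$ satisfies $\Phi_1(\overline O)\subset O$ and misses $p$, so it is empty. In the second case $\{x\in L:x\ll q\}$ has the same trapping property and contains $p$, so it equals $L$. Hence no point of $L$ is $\gg p^+$. Likewise none is $\ll p^-$.

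Fix $\eps>0$. For large $T$ and all $q\in J$, the matrix $e^{TDF(q)}$ is $\eps$-close to the spectral projection on $T_q\hat J$. Let $x$ be at a small distance $\delta$ from $J$. Linearizing at a nearest point of $J$ gives $y\in\hat J$ with
\begin{equation}\label{contr}
\|\Phi_Tx-y\|\le2\eps\delta .
\end{equation}
Suppose $x\in L$. If $y$ is above $p^+$, then $y-p^+\ge c\|y-p^+\|\ee$. Since $\Phi_Tx$ is not $\gg p^+$, we get $\|y-p^+\|\le2\eps\delta/c$. The same holds below $p^-$. For small $\eps$, therefore, $\dist(\Phi_Tx,J)\le\delta/2$. Every small neighborhood $\{x\in L:\dist(x,J)<\delta\}$ is thus trapping, and $L\subset J$. As $L$ is connected, (i) holds.

\medskip
\emph{Suppose that $L\cap\cE^-=\emptyset$.} We claim that $w_k=D\Phi_k(x)\ee$ is unbounded for every $x\in L$. Assume not. Since $F(\Phi_kx)=D\Phi_k(x)F(x)$, Lemma \ref{hopf} gives
\[
a_kw_k\le F(\Phi_kx)\le b_kw_k,\qquad b_k-a_k\le C\theta^k .
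\]
If some $a_k>0$ or some $b_k<0$, the orbit of $x$ is eventually monotone. Otherwise $\|F(\Phi_kx)\|\le C\theta^k$, and the orbit has finite length. In both cases it converges to an equilibrium $q\in L$, and $\mathsf s(q)>0$. Let $w\gg0$ be the Perron vector at $q$. For some $\rho>1$ we have $D\Phi_1(y)w\ge\rho w$ for all $y$ near $q$. So $w_k$ is unbounded after all.

By Lemma \ref{hopf}(i), each $x\in L$ has an integer $k$ with $D\Phi_k(x)\ee\gg2\ee$. By compactness $k$ can be taken bounded. Concatenation gives the inequality in (ii).

It follows that, for some $T$ and $\eps_0$, $\Phi_T(x+s\ee)\ge\Phi_Tx+2s\ee$ for $x\in L$ and $0\le s\le\eps_0$. The continuous function
\[
\beta(y)=\max_{x\in L}\min_i(y_i-x_i)\ge0
\]
on $L$ therefore satisfies $\beta(\Phi_Ty)\ge2\min(\beta(y),\eps_0)$. It vanishes where $\sum_iy_i$ is minimal. If $\beta\not\equiv0$, then $\{\beta>\eps\}$ is a proper nonempty trapping set for small $\eps$, which is impossible. So no two points of $L$ are related by $\ll$. By strong monotonicity, $L$ is unordered. \qed

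\subsection{Convergence and stability}

\begin{theorem}\label{main}
Let $F$ be cooperative, irreducible and dissipative, and let every $\ell\gg0$ be excited. The following hold almost surely on $\cA$.
\begin{itemize}
\item[(a)] $\cL$ is an ordered arc in $\cE^-$, possibly reduced to a point.
\item[(b)] If $F$ is $C^{1,\alpha}$, $0\le\alpha\le1$, and \eqref{S} holds, then $x_n$ converges to a point of $\cE^-$.
\item[(c)] Let $F$ be $C^{1,1}$ and $\sum\gamma_n^2=\infty$. Then either $\cL$ is a whole component of $\cE$ and all its points are Lyapunov stable, or $\cL$ is a single point that is a limit of equilibria from other components. If $F$ is analytic or $\cE$ is finite, $x_n$ converges to an asymptotically stable equilibrium.
\end{itemize}
\end{theorem}

The condition in (b) cannot be weakened, for any step sequence.

\begin{theorem}\label{sharp}
Let $0\le\alpha\le1$, and let $(\gamma_n)$ satisfy Hypothesis \ref{H}(i) but not \eqref{S}. There are a cooperative, irreducible, dissipative $C^{1,\alpha}$ field on $\R^2$ and a bounded i.i.d.\ centered noise with covariance $2I$ such that $(x_n)$ is bounded and almost surely does not converge.
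\end{theorem}

The proof is in the appendix.

\begin{remark}
{\rm Condition \eqref{S} implies $\sum\gamma_n^2<\infty$, hence \eqref{KC}. For nonincreasing steps it is equivalent to $\sum\gamma_n^{(3+\alpha)/2}<\infty$. To see this, bound $v_k$ by the largest and the smallest step with $\tau_n\in(k,k+1]$, and shift $k$ by one.}
\end{remark}

\noindent{\bf Proof of Theorem \ref{main}(a).} A set of type (ii) in Proposition \ref{ict} is order repulsive for $\cC=\R^d_+$. Take $\nu=\ee$. Lemma \ref{hopf}(i), applied to the matrices $D\Phi_1(p)^*$, shows that all vectors of $\cN(\Gamma)$ are $\gg0$. Theorem \ref{limit} and Corollary \ref{alltraps} conclude. \qed

For (b) and (c) we need a coordinate along the curve of Lemma \ref{curve}. Let $p\in\cE^0$, let $\ell\gg0$ be a left null vector of $DF(p)$, and put $H=\ell^\perp$. Parametrize $\varphi$ so that $\la\ell,\varphi(s)-p\ra=s$. For small $s$, define $\ell_s$ by
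\[
\ell_s\perp DF(\varphi(s))H,\qquad\la\ell_s,\varphi'(s)\ra=1 .
\]
Then $\ell_0=\ell$, and $\ell_s$ is as regular in $s$ as $DF$. Also
\[
s'-s-\la\ell_s,\varphi(s')-\varphi(s)\ra=\int_s^{s'}\la\ell_s,\varphi'(s)-\varphi'(r)\ra\,dr .
\]
These are the compatibility conditions in Whitney's extension theorem (\cite{W}, and \cite[Chapter VI]{St} for $\alpha>0$). Hence there is a compactly supported $C^{1,\alpha}$ function $g$ on $\R^d$ with
\begin{equation}\label{g}
g(\varphi(s))=s,\qquad\nabla g(\varphi(s))=\ell_s\qquad\text{for small }s .
\end{equation}

\noindent{\bf Proof of Theorem \ref{main}(b).} Let $p$ be an interior point of a nondegenerate component $J\subset\cE^0$, so that $f=0$ near $0$. For $q\in J$ near $p$ we then have $\nabla g(q)^*DF(q)=0$. By \eqref{contr}, there are an integer $T$ and a small closed ball $N$ around $p$, with $N\cap\cE\subset J$, on which $\dist(\Phi_Tx,J)\le\dist(x,J)/2$.

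Put $Y_j=X(jT)$, let $q_j\in J$ be nearest to $Y_j$, and let $d_j=\|Y_j-q_j\|$. Write $M^j=M_{jT}(Y_j)$ and
\[
r_j=\|\Delta_{jT}\|^{1+\alpha}+\|\Delta_{jT}-M^j\| .
\]
When $Y_j\in N$ we have $d_{j+1}\le d_j/2+\|\Delta_{jT}\|$ and
\[
Y_{j+1}-q_j=e^{TDF(q_j)}(Y_j-q_j)+\Delta_{jT}+O(d_j^{1+\alpha}).
\]
Convexity, and an expansion of $g$ at $q_j$, give
\begin{align*}
d_{j+1}^{1+\alpha}&\le\tfrac12d_j^{1+\alpha}+2r_j,\\
g(Y_{j+1})-g(Y_j)&=\la\nabla g(q_j),M^j\ra+O(d_j^{1+\alpha}+r_j).
\end{align*}
By Lemma \ref{lin} and \eqref{S}, $\sum r_j<\infty$ almost surely. The martingale $\sum_j\mathbb I_{\{Y_j\in N\}}\la\nabla g(q_j),M^j\ra$ is bounded in $L^2$, so it converges. If $Y_j\in N$ for $j_1\le j<j_2$, then
\[
\sum_{j_1\le j<j_2}d_j^{1+\alpha}\le2d_{j_1}^{1+\alpha}+4\sum_{j\ge j_1}r_j .
\]
Thus, almost surely on $\cA\cap\{\cL\subset J\}$, the oscillation of $g(Y_j)$ during a stay in $N$ tends to zero as the starting time of the stay tends to infinity.

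On this event $Y_{j+1}-Y_j\to0$, and the limit set of $(Y_j)$ is $\cL$. Suppose that $\cL$ contains a point $p'\in\operatorname{int}N$. A late stay beginning near $p'$ cannot end, because $g(p')$ differs from the values of $g$ on $J\cap\partial N$. So $g(Y_j)$ converges, and $\cL=\{p'\}$.

The interiors of countably many such balls cover the interior points of all nondegenerate components in $\cE^0$. A nondegenerate $\cL$ would contain one of these points. Together with (a), this proves (b). \qed

Part (c) rests on the following lemma.

\begin{lemma}\label{slow}
Under the assumptions of (c), let $p\in\cE^0$. Suppose either that $f\ge0$ near $0$, and put $\psi(s)=s$, or that $sf(s)\ge0$ near $0$, and put $\psi(s)=|s|$. There are $\eps'>0$ and an open neighborhood $N'$ of $p$ with the following properties. Every equilibrium in $N'$ is a point $\varphi(s)$ with $|s|<\eps'$. Almost surely on $\cA$, if $\cL$ meets $N'$, then it contains a point $\varphi(s)$ with $\psi(s)\ge\eps'$.
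\end{lemma}
\prf Near $p$ write $x=\varphi(s)+z$, with $s=\la\ell,x-p\ra$ and $z\in H$. Then
\[
F(x)=f(s)\ee+DF(\varphi(s))z+O(\|z\|^2).
\]
By \eqref{g},
\[
\la\nabla g,F\ra=\la\nabla g,\ee\ra f(s)+O(\|z\|^2),\qquad\la\nabla g,\ee\ra\ge c .
\]
Along the flow, $\dot z=DF(p)z+o(\|z\|)+O(|f(s)|)$, and the eigenvalues of $DF(p)$ on $H$ have negative real parts. A suitable positive quadratic form in $z$ therefore gives a $C^{1,1}$ function $Q$, which we extend with compact support, such that near $p$
\[
\la\nabla Q,F\ra\le-\|z\|^2+Cf(s)^2 .
\]

Let $\varsigma(x)\in\{-1,1\}$ be a subgradient of $\psi$ at $g(x)$. We have $\varsigma f(s)\ge|f(s)|-C\|z\|^2$. Indeed, $\varsigma f(s)<0$ is possible only in the second case, and it forces $|s|\le|g(x)-s|\le C\|z\|$, while $|f(s)|\le Cs^2$. Choose $K$ large, and then a small closed ball $N$ around $p$. On $N$ the vector $\xi=\varsigma\nabla g-K\nabla Q$ is close to $\pm\ell$, and
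\[
\la\xi,F\ra\ge c|f(s)|+(K-C)\|z\|^2-CKf(s)^2\ge0 .
\]
Put $\xi=\ell$ outside $N$, and $u=\psi(g)-KQ$. Note that $u(\varphi(s))=\psi(s)$. Since $\psi$ is convex, for $x_{i-1}\in N$ we have
\begin{equation}\label{sub}
u(x_i)-u(x_{i-1})\ge\gamma_i\la\xi(x_{i-1}),U_i\ra-C\gamma_i^2(1+\|U_i\|^2).
\end{equation}

Choose $r>0$ such that $|s|\ge r$ whenever $\varphi(s)\in\partial N$, and let $\eps>0$ be small. For large $n$, choose $m$ with $\eps^2\le\sum_{n<i\le m}\gamma_i^2\le2\eps^2$. Let $S_j$ be the sum over $n<i\le j$ of the first terms on the right of \eqref{sub}. Let $R=C\sum_{n<i\le m}\gamma_i^2(1+\|U_i\|^2)$. By Lemma \ref{anti} and the inequalities of Doob and Markov, there is $c_0>0$ such that the event
\[
G_n=\Big\{S_m\ge4c_0\eps,\ \ \min_{n<j\le m}S_j\ge-r/4,\ \ R\le2c_0\eps\Big\}
\]
has $\cF_n$-conditional probability at least $\kappa-C\eps^2/r^2-C\eps$. Fix $\eps$ so that this is at least $\kappa/2$ and $\eps'=c_0\eps\le r/8$. Let $N'\subset N$ be an open neighborhood of $p$ on which $|u|<\eps'$.

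On $G_n\cap\{x_n\in N'\}$ there are two possibilities. Either the process stays in $N$ up to time $m$ and $u(x_m)\ge\eps'$, or its first point outside $N$ has $u\ge-5r/8$. If $\cL$ meets $N'$, L\'evy's zero--one law shows that $G_n\cap\{x_n\in N'\}$ almost surely occurs infinitely often. On $\cA$ the increments of $(x_n)$ tend to zero. So $\cL$ contains a point of $N$ with $u\ge\eps'$, or a point of $\partial N$ with $u>-r$. By (a) this point is some $\varphi(s)$, and in both cases $\psi(s)\ge\eps'$. \qed

\noindent{\bf Proof of Theorem \ref{main}(c).} We may assume $\cL\subset\cE^0$, since otherwise $\cL$ is a sink. Apply Lemma \ref{slow} to countably many neighborhoods $N'$ covering all the points concerned. Do the same for $(-x_n)$. Almost surely:
\begin{itemize}
\item at the top of $\cL$, $f$ is not $\ge0$ on any neighborhood of $0$;
\item at the bottom of $\cL$, $f$ is not $\le0$ on any neighborhood of $0$;
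\item $\cL$ is not a single point at which $sf(s)\ge0$ near $0$.
\end{itemize}

Suppose that $\cL$ is nondegenerate. Then $f=0$ just below its top, so $f$ takes negative values arbitrarily close above the top. Similarly $f$ takes positive values arbitrarily close below the bottom. Hence $\cL$ is a whole component. Each of its points is interior to arbitrarily small order intervals $[q,q']$ with $F(q)\ge0\ge F(q')$. These intervals are positively invariant, which gives Lyapunov stability.

Suppose that $\cL=\{p\}$ and $p$ is not a limit of equilibria from other components. On each side of $0$, $f$ is then identically zero or has a constant strict sign. The only pattern not excluded above is $f>0$ on the left and $f<0$ on the right. So $p$ is isolated, and the orbits of the endpoints of a small interval $[\varphi(-s),\varphi(s)]$ converge monotonically to $p$. Thus $p$ is asymptotically stable. For analytic $F$ or finite $\cE$ this is the only case, by Lemma \ref{curve}. \qed

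\subsection{Reducible fields}\label{s43}

Call $F$ a \emph{cascade} if the coordinates split into blocks $x=(x^1,\dots,x^r)$ such that $F^j$ depends only on $x^1,\dots,x^j$ and $D_{x^j}F^j$ is everywhere irreducible. Blocks of size one count as irreducible. If each off-diagonal entry of $DF$ is identically zero or everywhere positive, then $F$ is a cascade: take the strongly connected components of the interaction graph.

\begin{theorem}\label{cascade}
Let $F$ be an analytic, cooperative, dissipative cascade, and let every nonzero $\ell\ge0$ be excited. Almost surely on $\cA$, $x_n$ converges to a point of $\cE^-$.
\end{theorem}
\prf The first $j$ blocks form an algorithm of the form \eqref{SA} for a dissipative cooperative field on the projection of $D$. We show by induction on $j$ that it converges to an equilibrium that is not linearly unstable.

Let $y^*$ be the limit of the first $j-1$ blocks, and $A$ their Jacobian at $y^*$. For $j=1$ these objects are absent. The limit set of the first $j$ blocks is $\Gamma=\{y^*\}\times L$, where $L$ is internally chain transitive for the irreducible dissipative field $F^j(y^*,\cdot)$. If $L$ is of type (i) in Proposition \ref{ict}, it is a point by Lemma \ref{curve}. The Jacobian being block triangular, the induction step is then complete.

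It remains to exclude type (ii). In that case, on $\Gamma$,
\[
D\Phi_T=\begin{pmatrix}e^{TA}&0\\P&Q\end{pmatrix},\qquad Q\gg0,\qquad Q\ee\ge ce^{\lambda T}\ee .
\]
The eigenvalues of $A$ have nonpositive real parts. So we can fix an integer $T$ with $ce^{\lambda T}>2+\|e^{TA}\|$. Choose $R>\max_\Gamma\|P\|$ and put
\[
\cC=\{(\eta,\zeta):\ \zeta\ge R\|\eta\|\ee\}.
\]
If $(\eta,\zeta)\in\cC$ and $\eta\ne0$, then
\[
P\eta+Q\zeta\ge(Rce^{\lambda T}-\|P\|)\|\eta\|\ee\gg R\|e^{TA}\eta\|\ee .
\]
If $\eta=0$ and $\zeta\ne0$, then $Q\zeta\gg0$. Thus $D\Phi_T$ maps $\cC\setminus\{0\}$ into $\operatorname{int}\cC$. Also $Q\ee\gg2\ee$, and $\Gamma$ is unordered for $\cC$. Hence $\Gamma$ is order repulsive, with interior vector $(0,\ee)$.

Take $\nu=(0,\ee)$. All vectors of $\cN(\Gamma)$ are nonnegative, because $D\Phi_t\ge0$. Corollary \ref{alltraps} shows that type (ii) has probability zero. \qed

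Proposition \ref{counter} below shows that for $C^2$ cascades even convergence to $\cE$ can fail. We do not settle the case of analytic cooperative fields that are not cascades.

\section{Stochastic fictitious play in supermodular games}\label{s5}

\subsection{General setting}

There are at least two players. Player $i$ has actions $1,\dots,m^i$, with $m^i\ge2$, and payoff $u^i$. The game is \emph{supermodular} if $u^i(a^i+1,a^{-i})-u^i(a^i,a^{-i})$ is nondecreasing in $a^j$ for every $j\ne i$. It is \emph{strictly} supermodular if these functions are strictly increasing.

A \emph{choice function} is a $C^1$ map $C^i$ from payoff vectors to completely mixed actions. We require that it depend only on payoff differences, and that $DC^i$ be symmetric with negative off-diagonal entries. These are the properties that Hofbauer and Sandholm \cite{HS} derive for choices induced by payoff shocks with a positive density. The logit map is an analytic example.

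Given the past, the players draw $a^i_{n+1}$ independently with laws $\mathbf{br}^i(x_n)=C^i(u^i(\cdot,x_n^{-i}))$, and
\[
x_{n+1}=x_n+\gamma_{n+1}(\delta_{a_{n+1}}-x_n),\qquad0<\gamma_n\le1 .
\]
Stochastic fictitious play is the case $\gamma_n=1/n$. The fixed points of $\mathbf{br}$ are the perturbed Nash equilibria (PNE). Stability refers to $\dot x=\mathbf{br}(x)-x$.

\subsection{Convergence}

\begin{theorem}\label{games}
Let the game be supermodular, with $\sum\gamma_n=\infty$ and $\sum e^{-c/\gamma_n}<\infty$ for all $c>0$. Then $x_n$ converges almost surely to a PNE that is not linearly unstable in each of the following cases:
\begin{itemize}
\item[(i)] the choice functions are analytic;
\item[(ii)] the game is strictly supermodular, the choice functions are $C^{1,\alpha}$, and \eqref{S} holds.
\end{itemize}
For $\gamma_n=1/n$, case (ii) covers all choice functions. If the game is strictly supermodular, the choice functions are analytic and $\sum\gamma_n^2=\infty$, then the limit is asymptotically stable.
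\end{theorem}
\prf As in \cite{HS}, use the coordinates $y^i_k=\sum_{a>k}x^i(a)$, $1\le k<m^i$. Let $D$ be the open convex set of completely mixed profiles. The field is $F(y)=G(y)-y$, where $G$ represents $\mathbf{br}$. The convex hull $K$ of $G(\overline D)$ is a compact subset of $D$. Hence $D$ is positively invariant and $K$ attracts every orbit.

The noise is bounded, so \eqref{KC} holds. Each action has probability bounded away from zero, so every $\ell\ne0$ is excited. For the same reason the process almost surely stays in $D$ from some time on, and we may condition on its being there at a given large time. The field extends to a $C^1$ field on the whole space. By Theorem \ref{limit}, $\cL$ is an invariant subset of $\overline D$, and so it lies in $K$. Thus $\cA$ has probability one.

Let $\pi_l=u^i(l,x^{-i})$, and let $\chi_k$ be the indicator vector of $\{a>k\}$. For $j\ne i$,
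\[
\frac{\partial G^i_k}{\partial y^j_m}=\sum_l\la\chi_k,DC^i\chi_l\ra\,\frac{\partial(\pi_{l+1}-\pi_l)}{\partial y^j_m},
\]
and $G^i$ does not depend on $y^i$. Since $DC^i$ is symmetric with zero row sums,
\[
\la\chi_k,DC^i\chi_l\ra=\sum_{a<b}(-DC^i)_{ab}\big(\chi_k(b)-\chi_k(a)\big)\big(\chi_l(b)-\chi_l(a)\big)>0 .
\]
The other factor is an average of second differences of $u^i$. These are nonnegative, and the weights are positive on $D$. So each off-diagonal entry of $DF$ is identically zero or everywhere positive, and $F$ is a cooperative cascade. Theorem \ref{cascade} gives (i).

In a strictly supermodular game all entries with $j\ne i$ are positive. Then $F$ is irreducible, and Theorem \ref{main} gives the other assertions. \qed

One cannot give up both strictness and analyticity.

\begin{proposition}\label{counter}
There is a supermodular game with eight players and two actions each, and there are $C^2$ choice functions induced by shocks with positive continuous densities, such that with positive probability stochastic fictitious play does not converge to the set of PNE.
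\end{proposition}

The proof is in the appendix. It uses slowly converging blocks to drive an oscillation, an idea inspired by the deterministic example of Sontag and Wang \cite{SW}.

\section{Appendix}

\subsection{Proof of Lemmas \ref{lin} and \ref{anti}}

The process $X$ follows the flow between the times $\tau_i$, and jumps by $\gamma_iU_i+O(\gamma_i^2)$ at $\tau_i$. Put $\Delta(s)=X(k+s)-\Phi_s(X(k))$ and $\Delta^*=\sup_{s\le T}\|\Delta(s)\|$. Gronwall's lemma gives
\[
\Delta^*\le C_T\Big(\max_{s\le T}\Big\|\sum_{k<\tau_i\le k+s}\gamma_iU_i\Big\|+\bar\sigma^2\Big).
\]
This proves the last assertion of Lemma \ref{lin}. With Doob's inequality, it also gives $\E((\Delta^*)^2\mid\cG_k)\le C_T\bar\sigma^2$.

Between jumps, $\Delta'=DF(\Phi_sX(k))\Delta+O(\Delta^*\omega(\Delta^*))$. By variation of constants,
\[
\|\Delta_k-M_k(X(k))\|\le C_T\big(\Delta^*\omega(\Delta^*)+\bar\sigma^2\big).
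\]
Concavity gives $\omega(\Delta^*)\le\omega(\bar\sigma)(1+\Delta^*/\bar\sigma)$, so the right side has conditional mean at most $C_T\bar\sigma\omega(\bar\sigma)$. Finally $\|B_i(p)-B_i(X(k))\|\le C_T\omega(\|p-X(k)\|)$. Orthogonality of martingale increments completes the proof of Lemma \ref{lin}.

For Lemma \ref{anti}, work conditionally on $\cF_n$ and normalize so that $\sum\gamma_i^2a_i^2=1$. Let $d_i=\gamma_i\la\ell_i,U_i\ra$ and $S=\sum d_i$. Then $\E S^2\le4\Lambda^2$. Burkholder's square function inequality \cite{Bu} and the Cauchy--Schwarz inequality give
\[
\|S\|_{L^{3/2}}\ge c\,\Big\|\Big(\sum d_i^2\Big)^{1/2}\Big\|_{L^{3/2}}\ge c\sum\gamma_ia_i\,\E|d_i|\ge c .
\]
Since $\E|S|^{3/2}\le(\E|S|)^{1/2}(\E S^2)^{1/2}$, we get $\E|S|\ge4c_1$ for some $c_1>0$. As $S$ is centered,
\[
2c_1\le\E S^\pm\le c_1+2\Lambda\,\P(\pm S\ge c_1)^{1/2},
\]
which is the claim. \qed

\subsection{Proof of Theorem \ref{sharp}}

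Write $x=(s+z,s-z)$, and let $\xi_n,\xi'_n$ be independent uniform signs. Starting from the origin, let
\begin{align*}
z_{n+1}&=z_n+\gamma_{n+1}(-z_n+\xi_{n+1}),\\
s_{n+1}&=s_n+\gamma_{n+1}(-\rho(s_n)+G(z_n)+\xi'_{n+1}).
\end{align*}
Here $\rho$ is smooth, odd, unbounded, zero on $[-1,1]$, and $0\le\rho'\le1/4$. The function $G$, chosen below, is $C^{1,\alpha}$ with compact support and $|G'|\le1/4$. In the variables $x$ the off-diagonal entries of the Jacobian are $(1-\rho'\pm G')/2>0$. The field is dissipative and the process is bounded.

If $s_n$ converges, then $\rho(s_n)$ is eventually nonnegative or eventually nonpositive. So it suffices to arrange that, almost surely, the series $\sum\gamma_{n+1}(G(z_n)+\xi'_{n+1})$ has arbitrarily late blocks with sum $\ge1/2$, and arbitrarily late blocks with sum $\le-1/2$. If $\sum\gamma_n^2=\infty$, then $G=0$ does this.

Suppose that $\sum\gamma_n^2<\infty$. Then $\sum\gamma_n\xi'_n$ converges and $z_n\to0$ almost surely. We claim that
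\begin{equation}\label{div}
\sum\gamma_{n+1}|z_n|^{1+\alpha}=\infty\quad\text{almost surely.}
\end{equation}
Let $k$ be large and $k+1<\tau_n\le k+2$. Then $z_n$ is a $\cG_k$-measurable term plus a combination of independent signs with variance at least $cv_k$. Lemma \ref{anti} gives $\P(|z_n|\ge c\sqrt{v_k}\mid\cG_k)\ge\kappa$. The variables
\[
Z_k=\sum_{k+1<\tau_n\le k+2}\gamma_{n+1}\mathbb I_{\{|z_n|\ge c\sqrt{v_k}\}}
\]
are bounded and $\cG_{k+2}$-measurable, with $\E(Z_k\mid\cG_k)\ge\kappa/2$. Apply the conditional Borel--Cantelli lemma for bounded nonnegative variables to even and odd $k$ separately. As \eqref{S} fails, $\sum v_k^{(1+\alpha)/2}Z_k=\infty$, and \eqref{div} follows.

The process $(z_n)$ does not depend on $G$. Fix a small $a\in(0,1)$ and put $\delta_1=1$. Given $\delta_j$, choose $m_j>n_j\ge j$ such that, with probability at least $1-2^{-j}$,
\begin{equation}\label{blocks}
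\sup_{n\ge n_j}|z_n|\le\delta_j/2,\qquad\sum_{n_j\le n<m_j}\gamma_{n+1}|z_n|^{1+\alpha}\ge2j/a .
\end{equation}
Then choose $\delta_{j+1}\le\min(\delta_j/8,\,1/(4\tau_{m_j}))$. Let $\chi_j:\R\to[0,1]$ be smooth, equal to $1$ for $2\delta_{j+1}\le|z|\le\delta_j/2$, and zero unless $\delta_{j+1}<|z|<\delta_j$. We can require $|z\chi_j'|+|z^2\chi_j''|\le C$ with an absolute constant. Put
\[
G(z)=a|z|^{1+\alpha}\sum_j\frac{(-1)^j}{j}\chi_j(z).
\]
On the support of $\chi_j$ we have $|G'|\le Ca|z|^\alpha/j$ and $|G''|\le C|z|^{\alpha-1}$. Thus $G$ is $C^{1,\alpha}$, also for $\alpha=0$, and $|G'|\le1/4$ if $a$ is small. On the event \eqref{blocks},
\[
(-1)^j\sum_{n_j\le n<m_j}\gamma_{n+1}G(z_n)\ge2-4\delta_{j+1}\tau_{m_j}\ge1 .
\]
By the Borel--Cantelli lemma this holds for all large $j$. \qed

\subsection{Proof of Proposition \ref{counter}}

The actions are $0$ and $1$. Let $y_i$ be the frequency of action $1$ for player $i$, minus $1/2$. Action $0$ pays zero, and action $1$ pays a sum of terms $a^j-1/2$ with $j\ne i$. Such a game is supermodular. A player whose expected payoff from action $1$ is $\pi$ chooses it with probability $1/2+H(\pi)$, where $H$ is an odd increasing $C^2$ diffeomorphism from $\R$ onto $(-1/2,1/2)$. This rule is induced by shocks whose difference has distribution function $1/2+H$. We choose the payoffs so that the mean dynamics is
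\[
\begin{array}{ll}
\dot y_1=H_1(y_2)-y_1,&\dot y_2=H_1(y_1)-y_2,\\
\dot y_3=H_3(y_4)-y_3,&\dot y_4=H_3(y_3)-y_4,\\
\dot y_5=H_5(y_6+y_1+y_3)-y_5,\quad&\dot y_6=H_5(y_5)-y_6,\\
\dot y_7=H_7(y_8+y_5)-y_7,&\dot y_8=H_7(y_7)-y_8 .
\end{array}
\]

The function $a(t)=t^{-1/2}(1+\frac1{10}\sin\log t)$ satisfies $-a'(t)\asymp t^{-3/2}$. Define an odd function $\mu$ by $\mu(a(t))=-a'(t)$. Then $\mu'(y)=O(y^2)$ and $\mu''(y)=O(|y|)$, so $\mu$ is $C^2$. We take:
\begin{itemize}
\item $H_1(y)=y-\mu(y)$ and $H_3(y)=y-y^3/2$ near $0$;
\item $H_5(y)=y-\rho(y)$, with $\rho=0$ on $[-\frac14,\frac14]$ and $y\rho(y)\ge0$;
\item $H_7(y)>y$ on $(0,\frac1{10})$ and $H_7(y)<y$ for $y>\frac1{10}$.
\end{itemize}

\emph{Removing the noise.} Put $R_n=\sum_{i>n}U_i/i$. By Azuma's inequality, for large $m$ the event $\{\|R_n\|\le n^{-1/3}\ \forall n\ge m\}$ has $\cF_m$-conditional probability at least $1/2$. On this event, let $y(t)$ be the affine interpolation which at time $\tau_n$ equals the state at stage $n$ plus $R_n$. For $t\ge t_0=\tau_m$, it solves the system above up to an error $O(e^{-t/3})$, uniformly in $m$.

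Every finite history has positive probability. So with positive probability we also have, at time $t_0$ and up to errors $O(e^{-t_0/3})$,
\[
y_1=y_2=a(t_0),\qquad y_3=y_4=-t_0^{-1/2}.
\]
We work on the intersection of these events.

\medskip
\emph{Players 1 to 4.} Since $H_1$ is increasing,
\[
\tfrac{d}{dt}|y_1-y_2|\le-|y_1-y_2|+O(e^{-t/3}),
\]
so $y_1-y_2=O(e^{-t/3})$. While $s=(y_1+y_2)/2$ is small and positive, it satisfies $\dot s=-\mu(s)+O(e^{-t/3})$. Writing $s=a(\vartheta)$ gives $\dot\vartheta=1+O(e^{-t/3}\vartheta^{3/2})$. For large $m$ it follows that $|\vartheta(t)-t|\le1$ for all $t\ge t_0$. Thus $y_1=a(t)+O(t^{-3/2})$. In the same way $y_3=-t^{-1/2}+O(t^{-3/2})$.

\medskip
\emph{Players 5 and 6.} The same monotonicity argument gives $y_5-y_6\to0$. The mean $w=(y_5+y_6)/2$ satisfies
\[
\dot w=\tfrac1{20}t^{-1/2}\sin\log t-\tfrac12\big(\rho(y_5)+\rho(y_6+y_1+y_3)\big)+O(t^{-3/2}).
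\]
On $I_j=[e^{2\pi j},e^{2\pi j+\pi}]$ the first term is nonnegative, and its integral tends to infinity with $j$. For large $t$, the second term contributes nonnegatively whenever $w\le1/5$. Hence $\min(w,1/5)$ is nondecreasing on $I_j$ up to an error $o(1)$. As $w$ is bounded, $w\ge1/5-o(1)$ at the end of $I_j$. The symmetric argument on the preceding interval gives $w\le-1/5+o(1)$ at the beginning of $I_j$.

\medskip
\emph{Players 7 and 8.} At every PNE, $y_5=P(y_7)$, where $P=H_7^{-1}-H_7$. This function is odd, lies in $(-\frac1{10},0)$ on $(0,\frac1{10})$, and is nonnegative on $[\frac1{10},\frac12)$.

Suppose that $y(t)$ approaches the set of PNE. Then $w-P(y_7)\to0$. For large $j$ this forces $y_7<-\frac1{10}$ at the beginning of $I_j$ and $y_7>\frac1{10}$ at its end. So within $I_j$, $y_7$ passes through $-\frac1{20}$ and later through $\frac1{20}$. Between these times $w$ goes from $P(-\frac1{20})+o(1)$ to $P(\frac1{20})+o(1)$. Since $P(-\frac1{20})>0>P(\frac1{20})$, this contradicts the approximate monotonicity of $\min(w,1/5)$. \qed

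\end{document}
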